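\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\qed}{\hfill$\Box$}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\R}{\mathbb R}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\Sp}{\operatorname{Sp}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\title{Normal contractive projections preserve real $JBW^*$-triples and their type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A real Banach Jordan triple in which $\|\{x,x,x\}\|=\|x\|^3$ and $1+x\bx x$ is always invertible is a real $JB^*$-triple. This solves a problem of Dang and Russo. We use it to prove that the range of a normal contractive projection on a real $JBW^*$-triple is isometric to a real $JBW^*$-triple, whose type is dominated by that of the domain. On a general real $C^*$-algebra, the range of a contractive projection need not be isometric to any real $JB^*$-triple.
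\end{abstract}

\begin{center}{\bf Introduction}\end{center}

Much of the usefulness of $JB^*$-triples comes from two facts. They are defined by a short list of intrinsic axioms \cite{K1}, and the range of a contractive projection on one of them is another one \cite{FR2,K2,S1}. Chu, Neal and Russo \cite{CNR} sharpened the second fact by showing that a normal contractive projection cannot raise the Murray--von Neumann type.

Real $C^*$-algebras, $JB$-algebras and real Hilbert spaces belong to the wider class of real $JB^*$-triples, and for this class both facts have been missing. A real $JB^*$-triple is defined by means of an embedding in a complex one \cite{IKR}. In 1994 Dang and Russo \cite{DR} proposed intrinsic axioms and asked whether they lead to such an embedding. To our knowledge the question has remained open; see the survey \cite{MMPS}. As for projections, Stach\'o \cite{S2} found a contractive projection $P$ on a real $JB^*$-triple for which the product $P\{x,y,z\}$ on the range violates the Jordan identity.

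The range in that example is a Euclidean plane, which is a real $JB^*$-triple in another product. So one may still ask whether the range is always {\it isometric} to a real $JB^*$-triple, when the projected product is the right one, and whether type is preserved. We answer these questions and that of Dang and Russo.

Two of the four axioms of Dang and Russo already characterize real $JB^*$-triples. The range of a normal contractive projection splits into two summands. On one the projected product makes it a real $JBW^*$-triple, and the other is a sum of Hilbert modules over commutative algebras. Thus the failure found by Stach\'o occurs only in rank one, and it can be repaired by changing the product. Without normality the repair can meet a topological obstruction.

Holomorphy, which gives the Jordan identity in \cite{K2,S1}, is not available here. In its place we use a rigidity theorem for quadratic vector fields on the range. The characterization by intrinsic axioms is then needed to recognize the resulting Jordan triple as a real $JB^*$-triple.

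Section~1 recalls earlier work and the facts that we use. The problem of Dang and Russo is solved in Section~2 (Theorem~\ref{GN}). Section~3 describes the Jordan algebras attached to a normal contractive projection, and Section~4 proves the rigidity theorem. Projections of higher rank and of rank one are treated in Sections~5 and~6. The main results on projections are Theorems~\ref{main} and~\ref{type} in Section~7. That section ends with a positive result and a counterexample for projections which are not normal.

\section{Motivation and background}

A {\it real Jordan triple} is a real vector space with a trilinear product $\{x,y,z\}$, symmetric in $x$ and $z$, for which the operators $x\bx y=\{x,y,\cdot\}$ satisfy the Jordan identity
\[
[a\bx b,\,x\bx y]=\{a,b,x\}\bx y-x\bx\{b,a,y\}.
\]
It is a {\it real Banach Jordan triple} if it is a Banach space and the product is continuous. We write $Q(x,z)y=\{x,y,z\}$ and $Q(x)=Q(x,x)$. The operators $\delta(x,y)=x\bx y-y\bx x$ are derivations. The odd powers are $x^{[2n+1]}=(x\bx x)^nx$. They associate, and $x^{[i]}\bx x^{[j]}$ depends only on $i+j$. We also use the identities \cite{L}
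\begin{gather}
(x\bx y)Q(x)=Q(x)(y\bx x)=Q(x,Q(x)y),\label{J1}\\
2(x\bx y)(x\bx z)=Q(x)Q(y,z)+(Q(x)y)\bx z.\label{J2}
\end{gather}
The spectrum of a real operator is that of its complexification, and $\rho$ denotes spectral radius.

A {\it $JB^*$-triple} is a complex Banach space with a continuous Jordan triple product, conjugate linear in the middle variable and complex linear in the others, such that $z\bx z$ is hermitian with non-negative spectrum and $\|z\bx z\|=\|z\|^2$. A {\it real $JB^*$-triple} is a closed real subtriple of a $JB^*$-triple. If it is a dual space, it is called a {\it real $JBW^*$-triple}. In that case the predual is unique and the product is separately weak* continuous. The bidual of a real $JB^*$-triple is a real $JBW^*$-triple \cite{IKR,MP}.

Dang and Russo \cite{DR} call a real Banach Jordan triple a {\it $J^*B$-triple} if
\begin{gather*}
\|x^{[3]}\|=\|x\|^3,\qquad \|\{x,y,z\}\|\le\|x\|\,\|y\|\,\|z\|,\\
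\Sp(x\bx x)\subset[0,\infty),\qquad \Sp\delta(x,y)\subset i\R .
\end{gather*}
They asked whether its complexification is a $JB^*$-triple in a norm extending the given one, and whether its bidual is a $J^*B$-triple with separately weak* continuous product. They settled the first question for commutative triples. Alvermann \cite{A} had proved the corresponding theorem for unital Jordan algebras with involution. Peralta \cite{P} proved it for triples with a unitary element, assuming that $x\bx x$ has non-negative numerical range.

For a contractive projection $P$ on a complex $JB^*$-triple, the range is a $JB^*$-triple in the product $P\{x,y,z\}$, and
\begin{equation}\label{CE}
P\{Px,y,Pz\}=P\{Px,Py,Pz\}
\end{equation}
\cite{K2,S1,FR2}. Positive unital projections had been treated by Effros and St\o rmer \cite{ES}. The theorem of \cite{CNR} states that the range of a normal, that is, weak* continuous, contractive projection on a type I (respectively semifinite) $JBW^*$-triple is of type I (respectively semifinite). In the real theory, rank one is known to be exceptional for isometries \cite{FMP}, and we shall find the same exception for projections.

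Let $E$ be a real $JBW^*$-triple. The following facts come from the complex case \cite{FR1,BF} by complexification; see also \cite{IKR,PS}.

\smallskip
(A) We have $\|\{x,y,z\}\|\le\|x\|\,\|y\|\,\|z\|$. The operators $\exp t\delta(x,y)$ are isometric automorphisms, and $\exp(-t\,x\bx x)$ is contractive for $t\ge0$.

\smallskip
(B) If $v$ is a tripotent, that is, $v^{[3]}=v$, then $E$ is the sum of the $k/2$-eigenspaces $E_k(v)$ of $v\bx v$, $k=0,1,2$. The projections $P_k(v)$ are contractive, and $P_2(v)-P_1(v)+P_0(v)$ is an isometry. The Peirce rules are
\[
\{E_i,E_j,E_k\}\subset E_{i-j+k},\qquad \{E_2,E_0,E\}=\{E_0,E_2,E\}=0.
\]
For $a\in E_2(v)$ and $b\in E_0(v)$ we have $\|a+b\|=\max(\|a\|,\|b\|)$. The space $E_2(v)$ is the sum of the $\pm1$-eigenspaces $E_\pm(v)$ of $Q(v)$, with contractive projections $P_\pm(v)$. The space $E_+(v)$ is a $JBW$-algebra with unit $v$ and product $a\circ b=\{a,v,b\}$. Our reference for $JBW$-algebras is \cite{HS}.

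\smallskip
(C) Say that $x$ {\it norms} a functional $g\ne0$ if $\|x\|=1$ and $g(x)=\|g\|$. Each nonzero $g\in E_*$ has a support tripotent $v(g)$, and the elements norming $g$ are the unit vectors in $v(g)+E_0(v(g))$. A tripotent $v$ norms $g$ if and only if $g=gP_+(v)$ and $g$ is positive on $E_+(v)$. Then $v(g)$ is the support projection of $g$ in $E_+(v)$, and we write $v(g)\le v$. If $v(g)\perp v(h)$, that is, $v(h)\in E_0(v(g))$, then $\|g+h\|=\|g\|+\|h\|$ and $v(g+h)=v(g)+v(h)$. We put $v(0)=0$.

\smallskip
(D) The form $\langle x,y\rangle_g=g\{x,y,z\}$ is the same for all $z$ norming $g$. It is symmetric and positive, and its null space is $E_0(v(g))$.

\smallskip
We record some consequences. By the Peirce rules,
\begin{equation}\label{zero}
g\{x,y,z\}=0\ \text{ if }x\in E_0(v(g)),\qquad g\{x,y,x\}=g(y)\ \text{ if $x$ norms $g$}.
\end{equation}
If $x$ norms $g$ and $\|x\pm y\|\le1$, then $y\in E_0(v(g))$. Hence, if an element of $E_0(v)$ norms $g$, then $v(g)\perp v$ and $g=gP_0(v)$. We refer to this as {\it neutrality}.

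\section{Real Banach Jordan triples}

In this section $E$ is a real Banach Jordan triple such that, for some $c>0$,
\begin{equation}\label{N}
\|x^{[3]}\|\ge c\|x\|^3\qquad(x\in E).
\end{equation}
After multiplying the norm by a constant, we may assume that the product is contractive. Let $E(x)$ be the closed span of the odd powers of $x$, and let $\sigma(x)$ be the spectrum of $x\bx x$ on $E(x)$. We call $E$ {\it positive} if $\Sp(x\bx x)\subset[0,\infty)$ for all $x$. Polynomials have real coefficients.

\begin{lemma}\label{spec}
{\rm(a)} For every polynomial $p$,
\[
c\|p(x\bx x)x\|^2\le\max_{\lambda\in\sigma(x)}|\lambda p(\lambda)^2|.
\]
In particular $c\|x\|^2\le\rho(x\bx x)$, and the group of continuous automorphisms of $E$ is bounded.

{\rm(b)} Let $I$ be a compact interval containing $0$. If $\|p(x\bx x)x\|\le C\max_I|p|$ for all polynomials $p$, then $\Sp(x\bx x)\subset I$.

{\rm(c)} If $1+x\bx x$ is invertible for every $x$, then $E$ and all its ultrapowers are positive.
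\end{lemma}
\pf (a) Let $T=x\bx x|_{E(x)}$ and $u=p(T)x$. On $E(x)$ we have $u\bx u=Tp(T)^2$. With $k=(3^n-1)/2$, iteration of (\ref{N}) gives
\[
\|(u\bx u)^ku\|=\|u^{[3^n]}\|\ge(c\|u\|^2)^k\|u\|.
\]
So $c\|u\|^2\le\rho(Tp(T)^2)$. For a continuous automorphism $\gamma$ it follows that $c\|\gamma x\|^2\le\rho(x\bx x)\le\|x\|^2$.

(b) Put $L_n=x^{[2n+1]}\bx x$ and $L_{-1}=1$. By (\ref{J1}) and (\ref{J2}), $L_0$ commutes with $Q(x)$ and
\[
L_{n+1}=2L_nL_0-Q(x)^2L_{n-1}\qquad(n\ge0).
\]
Given $\alpha\in\Sp L_0$, choose a character $\chi$ of a commutative Banach algebra containing $L_0$ and $Q(x)^2$, with $\chi(L_0)=\alpha$. Write $2\alpha=\lambda+\mu$ and $\chi(Q(x)^2)=\lambda\mu$. Then $2\chi(L_n)=\lambda^{n+1}+\mu^{n+1}$. Applying $\chi$ to $(p(L_0)x)\bx x$, we get
\[
|\lambda p(\lambda)+\mu p(\mu)|\le2C\|x\|\max_I|p|.
\]
If $\lambda\notin I$, there are polynomials uniformly bounded on $I$ and arbitrarily large at $\lambda$. When $\mu\ne\lambda$ we can make them vanish at $\mu$; complex coefficients are allowed here, at the cost of a factor $2$. This is a contradiction. So $\lambda$, $\mu$ and $\alpha$ lie in $I$.

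(c) A boundary point $\lambda$ of $\sigma(x)$ is an approximate eigenvalue of $T$. If $\lambda\notin[0,\infty)$, choose $p$ with $\lambda p(\lambda)^2=-1$. Then $-1$ is an approximate eigenvalue of $u\bx u$ for $u=p(T)x$, contrary to the hypothesis. So $\sigma(x)\subset[0,1]$ when $\|x\|\le1$, and (a) gives
\[
\|p(x\bx x)x\|\le c^{-1/2}\max_{[0,1]}|p|\qquad(\|x\|\le1).
\]
This inequality and (\ref{N}) pass to ultrapowers. Now apply (b).\qed

\begin{lemma}\label{real}
Let $E$ be positive and let $S$ be a real linear combination of operators $x\bx x$. Then $S$ has real spectrum, and $S^2=0$ implies $S=0$.
\end{lemma}
\pf By the Jordan identity, $\gamma=\exp tS$ satisfies
\[
\gamma\{u,v,w\}=\{\gamma u,\gamma^{-1}v,\gamma w\}.
\]
Suppose that $\Sp S$ is not real. Then $S$ has an approximate eigenvalue $\alpha+i\theta$ with $\theta\ne0$. In an ultrapower, which is positive by Lemma~\ref{spec}, we obtain independent vectors $e,f$ with $Se=\alpha e+\theta f$ and $Sf=\alpha f-\theta e$. Take $t=\pi/2\theta$. Then $\gamma e=af$ and $\gamma^{-1}e=-a^{-1}f$ for some $a>0$, so
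\[
\gamma(e\bx e)\gamma^{-1}=-f\bx f .
\]
Positivity forces $\rho(e\bx e)=0$. Hence $e=0$, a contradiction.

If $S^2=0$ and $e=Su$, then $(1+tS)u^{[3]}=\{u+te,u-te,u+te\}$. The coefficient of $t^3$ gives $e^{[3]}=0$, so $e=0$.\qed

\medskip
Let $Z=E\oplus iE$, with the product extended to be conjugate linear in the middle variable and complex linear in the others. The operators $\exp(it\,z\bx z)$ are automorphisms of $Z$.

\begin{lemma}\label{aniso}
If $E$ is positive, then $z^{[3]}\ne0$ for every nonzero $z\in Z$.
\end{lemma}
\pf Suppose that $z\neq0$ and $z^{[3]}=0$, and put $T=z\bx z$. By (\ref{J2}) and (\ref{J1}), $2T^2=Q(z)^2$ and $TQ(z)=0$. So $T^3=0$.

We claim that there is $w\ne0$ with $(w\bx w)^2=0$. If $T=0$, take $w=z$. Otherwise let $m\ge1$ be maximal with $T^m\ne0$, and take $w=T^mu\ne0$. Comparing coefficients of $t^{2m}$ in
\[
e^{itT}(u\bx u)e^{-itT}=(e^{itT}u)\bx(e^{itT}u)
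\]
gives $w\bx w=T^m(u\bx u)T^m$, which has square zero.

Write $w=x+iy$. Then $w\bx w=S+i\delta$, where $S=x\bx x+y\bx y$ and $\delta=\delta(y,x)$. Hence $S^2=\delta^2$. The group $\exp t\delta$ is bounded by Lemma~\ref{spec}(a), so $\Sp\delta\subset i\R$. Since $\Sp S\subset\R$, we get $\Sp\delta=\{0\}$. By Gelfand's theorem, a quasinilpotent generator of a bounded group is zero. Thus $\delta=0$, and $S=0$ by Lemma~\ref{real}. Now $x\bx x=-y\bx y$, and positivity gives $x=y=0$, a contradiction.\qed

\begin{theorem}\label{GN}
Let $E$ be a real Banach Jordan triple in which $1+x\bx x$ is invertible for every $x$.

{\rm(a)} If $\|x^{[3]}\|\ge c\|x\|^3$ for some $c>0$ and all $x$, then the complexification of $E$ is a $JB^*$-triple in an equivalent norm.

{\rm(b)} If $\|x^{[3]}\|=\|x\|^3$ for all $x$, then that norm extends the norm of $E$. Thus $E$ is a real $JB^*$-triple.
\end{theorem}
\pf By Lemma~\ref{spec}(c), Lemma~\ref{aniso} applies to the ultrapowers of $E$. Therefore $Z$ satisfies (\ref{N}) with some constant, and we may apply Lemma~\ref{spec} to $Z$ as a real triple. Its automorphism group is bounded, so $Z$ has an equivalent complex norm invariant under all continuous complex linear automorphisms. In this norm every $z\bx z$ is hermitian. In particular $\sigma(z)$ is real. Recall that the numerical range of a hermitian operator is the convex hull of its spectrum, and that its norm is its spectral radius \cite{BD}.

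Suppose that $\sigma(z)$ contains a negative number. Let $p_n$ be polynomials converging uniformly on $\sigma(z)$ to $f(\lambda)=\min(\lambda,0)$. By Lemma~\ref{spec}(a), $p_n(z\bx z)z$ converges to some $w$. On the closed real span of the odd powers of $z$, the operator $w\bx w$ has spectrum $\{\lambda f(\lambda)^2:\lambda\in\sigma(z)\}$. So $w\ne0$, and $\Sp(w\bx w)\subset(-\infty,0]$ by Lemma~\ref{spec}(a),(b). Write $w=x+iy$ and $\bar w=x-iy$. In the identity
\[
2\,x\bx x+2\,y\bx y+(-w\bx w)+(-\bar w\bx\bar w)=0
\]
all four terms are hermitian with non-negative numerical range. So they all vanish, and $w=0$. This contradiction shows that $\sigma(z)\subset[0,\infty)$. By Lemma~\ref{spec}(a),(b), $Z$ is positive.

We finish with Kaup's spectral norm \cite{K1}. Put
\[
|z|^2=\rho(z\bx z)=\sup_\varphi\varphi(z\bx z),
\]
where $\varphi$ runs over the states of $B(Z)$. Each $\varphi(z\bx z)^{1/2}$ is a Hilbertian seminorm. So $|\cdot|$ is an equivalent norm, and it is invariant under automorphisms. Hence $z\bx z$ is hermitian for $|\cdot|$, and its operator norm is $\rho(z\bx z)=|z|^2$. This proves (a).

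Under the hypothesis of (b), both the original norm and $|\cdot|$ satisfy the cube identity on $E$. Applying their equivalence to $x^{[3^n]}$ shows that they agree.\qed

\medskip
\noindent{\bf Remark.} The $J^*B$-triples are therefore exactly the real $JB^*$-triples, and both questions of Dang and Russo have positive answers. Their second and fourth axioms are redundant. By \cite{FR3}, every $J^*B$-triple embeds isometrically as a real subtriple of the $\ell^\infty$-sum of some $B(H)$ and a space of continuous functions with values in the $27$-dimensional Cartan factor.

\section{Contractive projections on real $JBW^*$-triples}

Given a contractive projection $P$ on $E$, we write $X=P(E)$ and call
\[
[x,y,z]=P\{x,y,z\}\qquad(x,y,z\in X)
\]
the {\it projected product}.

\begin{lemma}\label{basic}
Let $P$ be a contractive projection on a real $JB^*$-triple $E$. Then $\|[x,x,x]\|=\|x\|^3$ for $x\in X$, and $P\delta(a,b)|_X$ generates a group of isometries of $X$ for all $a,b\in E$. If the projected product satisfies the Jordan identity, then it makes $X$ a real $JB^*$-triple.
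\end{lemma}
\pf If $x\in X$ norms $g\in E^*$, then it norms $gP$. By (\ref{zero}) in $E^{**}$, we have $g[x,x,x]=\|g\|$. This gives the norm identity.

If $T$ generates a contraction semigroup on $E$, then $PT|_X$ generates one on $X$, because $\exp(tPT)x=\lim_n(P\exp(tT/n))^nx$. Apply this to $\pm\delta(a,b)$ and to $-x\bx x$. The latter shows that $1+[x,x,\cdot]$ is invertible on $X$, so Theorem~\ref{GN} applies.\qed

\medskip
From here to the end of Section~6, $E$ is a real $JBW^*$-triple and $P$ is normal. The predual of $X$ is $X_*=\{g\in E_*:gP=g\}$. A {\it $P$-tripotent} is a tripotent $v(g)$ with $g\in X_*$. For such a tripotent $v$ put
\[
X_0(v)=X\cap E_0(v),\qquad A(v)=P_+(v)X.
\]
The next lemma contains real versions of some of the commutation formulas of Friedman and Russo used in \cite{CNR}.

\begin{lemma}\label{faces}
Let $v$ be a $P$-tripotent.

{\rm(a)} $Pv\in v+E_0(v)$ and $PE_0(v)\subset E_0(v)$.

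{\rm(b)} If $h\in X_*$, then $hP_0(v)\in X_*$.

{\rm(c)} $A(v)$ is a $JBW$-subalgebra of $E_+(v)$, and is the range of a normal positive unital projection on it. Its positive normal functionals are the restrictions of those $h\in X_*$ with $v(h)\le v$.

{\rm(d)} Every projection $p\in A(v)$ is a $P$-tripotent, with $A(p)=Q(p)A(v)$. For $a\in A(v)$ we have $Pa-a\in E_0(v)$.

{\rm(e)} If $w$ is a $P$-tripotent orthogonal to $v$, then $v\pm w$ are $P$-tripotents, $A(v)\subset A(v\pm w)$, and
\[
P_1(v)P_1(w)X\subset A(v+w)+A(v-w).
\]
\end{lemma}
\pf Let $v=v(g)$ with $g\in X_*$.

(a) For $b$ in the unit ball of $E_0(v)$, the element $P(v+b)$ norms $g$. So it lies in $v+E_0(v)$.

(b) Put $h_0=hP_0(v)$ and $k=h_0P$. By (a), $kP_0(v)=h_0$, while $\|k\|\le\|h_0\|$. If $h_0\ne0$, an element of $E_0(v)$ therefore norms $k$, and neutrality gives $k=h_0$.

(c) If $h\in E_*$ is normed by $v$, then so is $hP$, by (a). Hence $P_+(v)P=P_+(v)PP_+(v)$, and $\Phi=P_+(v)P$ restricts to a normal positive unital projection of $E_+(v)$ onto $A(v)$. It is faithful because $g\Phi=g$.

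We now argue as in \cite{ES}. For $a\in A(v)$, the Schwarz inequality for positive unital maps \cite{RY} gives $\Phi(a^2)\ge a^2$. The difference is annihilated by $g$, so $a^2\in A(v)$. Finally, a positive normal functional $\varphi$ on $A(v)$ is the restriction of $\varphi\Phi\in X_*$.

(d) The functional $gQ(p)\Phi\in X_*$ has support $p$, since $\Phi$ is faithful and fixes $p$. Also $A(p)=P_+(p)P_+(v)X=Q(p)A(v)$.

By (C), sums and differences of orthogonal $P$-tripotents are $P$-tripotents. Applying (a) to $v$ and to $v-2p$ gives $Pp-p\in E_0(v)$. The projections span a dense subspace of $A(v)$.

(e) Applying (a) to $v\pm w$ gives $Pv-v\in E_0(v+w)$. So $v\in A(v\pm w)$, and $A(v)\subset A(v\pm w)$ by (d). The last assertion follows from
\[
P_+(v+w)+P_+(v-w)=2P_+(v)+2P_+(w)+P_1(v)P_1(w).\tag*{$\Box$}
\]

For $g\in X_*$, the space $X_0(v(g))$ depends only on the norm of $X$. Indeed, it is spanned by the differences of elements of $X$ norming $g$, because $P(v(g)+z)$ norms $g$ for $z$ in the unit ball of $X_0(v(g))$.

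An {\it $M$-projection} $m$ of $X$ satisfies $\|x\|=\max(\|mx\|,\|x-mx\|)$, and its range is an {\it $M$-summand}. These projections are the adjoints of the $L$-projections of $X_*$ and form a complete Boolean algebra \cite{HWW}. In particular $mP$ is again a normal contractive projection on $E$.

\begin{lemma}\label{M}
Let $m$ be an $M$-projection of $X$, and let $h,h'\in X_*$ satisfy $hm=h$ and $h'm=0$ on $X$. Then
\[
(1-m)X\subset E_0(v(h)),\qquad v(h)\perp v(h'),\qquad Pv(h)\in mX.
\]
Consequently $A(v(h))$ is the same for $P$ and for $mP$, and $mX$ is closed under the projected product.
\end{lemma}
\pf The element $x=mPv(h)$ norms $h$, and $\|x\pm y\|\le1$ for $y$ in the unit ball of $(1-m)X$. This gives the inclusion. Since $h'$ is normed by an element of $(1-m)X$, neutrality gives the orthogonality. Then $h'(Pv(h))=h'(v(h))=0$ for all such $h'$, so $Pv(h)\in mX$. Interchanging $m$ and $1-m$ and using (\ref{zero}), we see that every such $h'$ annihilates products of elements of $mX$.\qed

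\medskip
A {\it partner} of a $P$-tripotent $e$ is a $P$-tripotent $f\perp e$ for which there is $s\in A(e+f)$ with $s^2=e+f$ and $e\circ s=s/2$. We call $e$ {\it bare} if no nonzero projection in $A(e)$ has a partner. We say that $P$ is of {\it higher rank} if there is no nonzero bare $P$-tripotent.

\section{Quadratic maps on the range}

A bounded symmetric bilinear map $q:X\times X\to X$ will be called {\it admissible} if, for all $g\in X_*$,
\begin{align}
g\,q(x,y)&=0\quad\text{for }x\in X_0(v(g)),\ y\in X,\label{U1}\\
g\,q(x,x)&=0\quad\text{for $x\in X$ norming $g$.}\label{U2}
\end{align}
Admissibility is preserved under conjugation by a weak* continuous surjective isometry of $X$. We shall show that in higher rank there are no nonzero admissible maps.

\begin{lemma}\label{alg}
Let $q$ be admissible and let $w$ be a $P$-tripotent. Then $g\,q(Pa,Pb)=0$ for all $a,b\in A(w)$ and all $g\in X_*$ with $v(g)\le w$.
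\end{lemma}
\pf Define $r(a,b)=P_+(w)q(Pa,Pb)\in A(w)$. We must show that $r=0$. Let $p\in A(w)$ be a projection and $p'=w-p$. By Lemma~\ref{faces}, conditions (\ref{U1}) and (\ref{U2}) give
\begin{equation}\label{r}
Q(p)r(p',b)=0\quad(b\in A(w)),\qquad Q(p)r(p,p)=0 .
\end{equation}
The same holds with $p$ and $p'$ interchanged. So $\eta=r(p,p)+2r(p,p')$ lies in the Peirce $1$-space of $p$.

There is a derivation $D$ of $A(w)$ with $Dp=\eta$, namely $Dx=4(\eta\circ(p\circ x)-p\circ(\eta\circ x))$. Replace $p$ by $e^{tD}p$ in (\ref{r}), keeping $b$ fixed, and differentiate at $t=0$. For $b=p$ the results are
\[
2\{p,r(p',p),\eta\}=Q(p)r(\eta,p),\qquad \{p,r(p,p),\eta\}=-Q(p)r(\eta,p).
\]
Adding them gives $\{p,\eta,\eta\}=0$, so $\eta=0$.

Since $r(w,w)=0$ by (\ref{r}), we get $r(p',p')=r(w,w)-\eta=0$. This holds for every projection $p'$. By polarization, $r$ also vanishes on pairs of orthogonal projections. So $r(a,a)=0$ for all $a$ with finite spectrum, and $r=0$.\qed

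\begin{lemma}\label{partner}
Let $q$ be admissible and let $e$ be a $P$-tripotent with a partner. Then $g\,q(y,Pe)=0$ for all $y\in X$ and all $g\in X_*$ with $v(g)\le e$.
\end{lemma}
\pf Take $f$ and $s$ as in the definition of a partner, and put $w=e+f$. Let $E_{ij}$, $i,j\in\{0,1,2\}$, be the joint Peirce spaces of $e_1=e$ and $e_2=f$. Define
\[
N(y)=g\,q(Py,Pe)\qquad(y\in E).
\]
An element $y\in X$ decomposes as
\[
y=P_+(e)y+P_-(e)y+y_{12}+y_{10}+P_0(e)y .
\]
The functional $N$ kills the last term by (\ref{U1}) and Lemma~\ref{faces}(a). It kills the first and third by Lemmas~\ref{alg} and~\ref{faces}(e). We shall show that $N$ vanishes on $E_{10}$ and on $E_-(e)$.

{\it Step 1.} Let $z\in E_0(e)$ and $\delta=\delta(z,f)$. Then $\delta e=0$, $\delta E_0(e)\subset E_0(e)$, and $g\delta=0$ by (\ref{zero}). So the isometries $U_t=\exp(tP\delta|_X)$ of Lemma~\ref{basic} fix $g$. Applying Lemma~\ref{alg} to the conjugate of $q$ by $U_t$ gives
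\[
g\,q(U_tPa,U_tPb)=0\qquad(a,b\in A(w)).
\]
Since $Pa-a\in E_0(w)$, we have $P\delta Pa-P\delta a\in X_0(e)$. Differentiating at $t=0$ and using (\ref{U1}), we obtain $g\,q(P\delta a,Pb)+g\,q(Pa,P\delta b)=0$. In particular
\begin{equation}\label{star}
g\,q(P\delta s,Pe)=0,\qquad g\,q(P\delta s,Ps)=0 .
\end{equation}

{\it Step 2.} Put
\[
R_+=2\,e\bx s,\qquad R_-=2\,s\bx e,\qquad R_0=2(e\bx e-f\bx f).
\]
We have $s\bx s=w\bx w$ and $s\bx w=w\bx s$. Comparing Peirce degrees in the second equation gives $R_+=2\,s\bx f$. By the Jordan identity, $[R_+,R_-]=R_0$ and $[R_0,R_\pm]=\pm2R_\pm$. So these operators define an action of $\mathfrak{sl}_2$. The weights on $E_{11},E_{12},E_{22}$ are $2,0,-2$, and those on $E_{10},E_{20}$ are $1,-1$.

Let $u\in E_{10}$ and $z=R_-u\in E_{20}$. Then $R_+z=u$, and the Peirce rules give
\[
\delta(z,f)s=\{s,f,z\}=u/2 .
\]
So $N(u)=0$ by (\ref{star}).

{\it Step 3.} Let $u\in E_-(e)$. The space $V=\operatorname{span}\{e,s,f\}$ is the three-dimensional $\mathfrak{sl}_2$-module with highest weight vector $e$. So there is a module map $\iota:V\to E$ with $\iota e=u$.

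The operator $R=R_--R_+=2\delta(s,e)$ is a derivation, and
\[
Re=s,\qquad Rs=2(f-e),\qquad Rf=-s .
\]
Write $a_\theta=e^{\theta R}a$ for $a\in V$. Then $e_{\pi/2}=f$, $f_{\pi/2}=e$ and $s_{\pi/2}=-s$. It follows that $z=\iota f=e^{\pi R/2}u$ lies in $E_-(f)$. Hence $f\bx z=-z\bx f$, and
\[
\delta(z,f)s=2\{s,f,z\}=R_+\iota f=\iota s .
\]

The functional $g_\theta=g\,e^{-\theta R}P$ belongs to $X_*$ and satisfies $v(g_\theta)\le e_\theta$. Define bilinear forms on $V$ by
\[
F_\theta(a,b)=g_\theta\,q(P\iota a,Pb).
\]
Apply (\ref{U1}) and (\ref{star}) to the rotated data $e_\theta,f_\theta,s_\theta,g_\theta$, with $z$ replaced by $\iota f_\theta$. This gives
\begin{equation}\label{F}
F_\theta(f_\theta,\cdot)=F_\theta(\cdot,f_\theta)=0,\qquad F_\theta(s_\theta,w)=F_\theta(s_\theta,s_\theta)=0 .
\end{equation}
The module $E_2(w)$ is a sum of modules of dimensions $1$ and $3$, so $R^3=-4R$ on it. Therefore the derivative $F'_\theta$ with respect to $\theta$ satisfies $F'_{\pi/2}=-F'_0$.

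Differentiate $F_\theta(s,f_\theta)=0$ at $\theta=0$ and at $\theta=\pi/2$. By (\ref{F}),
\[
F_0'(s,f)=F_0(s,s)=0,\qquad F'_0(s,e)=F_{\pi/2}(s,s)=0 .
\]
Thus $F_0'(s,w)=0$. Differentiating $F_\theta(s_\theta,w)=0$ at $\theta=0$ now gives $F_0(f-e,w)=0$. By (\ref{F}) again, $N(u)=F_0(e,e)=0$.\qed

\begin{proposition}\label{rigid}
If $P$ is of higher rank, then every admissible map is zero.
\end{proposition}
\pf Let $q$ be admissible, let $y\in X$, and let $w$ be a $P$-tripotent. Put $a=P_+(w)q(y,Pw)\in A(w)$. By Lemma~\ref{partner} and (\ref{U1}), $Q(e)a=0$ for every projection $e\in A(w)$ that has a partner. Every nonzero spectral projection of $a$ dominates such a nonzero $e$. So $a=0$.

Together with (\ref{U1}), this shows that $T=q(y,\cdot)$ satisfies $g(Tx)=0$ whenever $x$ norms some $g\in X_*$. By the Bishop--Phelps theorem such $x$ are dense in the unit sphere. Hence $\|x+tTx\|\ge\|x\|$ for all $x\in X$ and $t\in\R$, and $T$ generates a group of isometries.

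Let $x(t)$ and $x'(t)$ be solutions of $\dot x=q(x,x)$. Their difference satisfies
\[
\frac{d}{dt}(x-x')=q(x+x',x-x'),
\]
so it has constant norm. Taking $x'=0$ shows that solutions exist for all time. The flow therefore consists of surjective isometries fixing $0$, and these are linear by the Mazur--Ulam theorem. So $q(x,x)$ is both linear and quadratic in $x$, and $q=0$.\qed

\section{Contractive projections of higher rank}

\begin{proposition}\label{higher}
If $P$ is of higher rank, then {\rm(\ref{CE})} holds and $X$ is a real $JBW^*$-triple in the projected product.
\end{proposition}
\pf For $k\in\ker P$, the map $(x,y)\mapsto P\{x,k,y\}$ is admissible by (\ref{zero}). So it vanishes, and this is (\ref{CE}).

Fix $g\in X_*$, and put $v=v(g)$ and $P'=1-P$. By (\ref{CE}),
\[
\langle y,k\rangle_g=g\{y,k,Pv\}=0\qquad(y\in X,\ k\in\ker P).
\]
So $P$ induces an orthogonal projection on the inner product space $H=E/E_0(v)$. Also, if $x\in E$ norms $g$, then $Q(x)$ is symmetric for $\langle\cdot,\cdot\rangle_g$. Indeed, by (\ref{J1}),
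\[
\langle Q(x)a,b\rangle_g=g\{x,b,Q(x)a\}=g\big(Q(x)\{a,x,b\}\big).
\]

Now fix $y,z,b\in X$, and put $S=z\bx y$ and $S'=y\bx z$. The defect in the Jordan identity is the symmetric bilinear map
\[
J(x,x')=[z,y,[x,b,x']]-[[z,y,x],b,x']+[x,[y,z,b],x']-[x,b,[z,y,x']].
\]
The Jordan identity in $E$ and (\ref{CE}) give
\begin{equation}\label{defect}
J(x,x')=-PSP'\{x,b,x'\}+P\{P'Sx,b,x'\}+P\{x,b,P'Sx'\}.
\end{equation}
We show that $J$ is admissible.

Suppose first that $x\in X$ norms $g$. Then $g\{P'Sx,b,x\}=\langle P'Sx,b\rangle_g=0$. For $k=P'Q(x)b$ we have
\[
\langle k,k\rangle_g=\langle Q(x)b,k\rangle_g=\langle b,Q(x)k\rangle_g=0,
\]
because $Q(x)k\in\ker P$ by (\ref{CE}). So $k\in E_0(v)$, and $g(Sk)=0$ by (\ref{zero}). Thus $gJ(x,x)=0$.

Suppose next that $x\in X_0(v)$. Put $T=x'\bx b$ and $T'=b\bx x'$. By (\ref{zero}) and (\ref{defect}),
\begin{equation}\label{comm}
gJ(x,x')=g(TP'Sx)-g(SP'Tx).
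\end{equation}
For $u\in E_1(v)$, apply $S$ to $\{v,v,u\}=u/2$ and use the Jordan identity and the Peirce rules. This gives
\begin{equation}\label{Su}
g(Su)=2\langle u,S'v\rangle_g .
\end{equation}
The formula also holds for $u\in E_0(v)$, where both sides vanish.

Let $M=Q(v,x)$, an operator with range in $E_1(v)$. Applying $T$ to $\{v,v,x\}=0$ gives $\{v,v,Tx\}=MT'v$. Hence
\[
Tx\equiv2MT'v\pmod{E_0(v)}.
\]
The operator $M$ is symmetric, since $Q(v+tx)$ is symmetric for small $t$. It agrees modulo $E_0(v)$ with $Q(Pv,x)$, which preserves $\ker P$ by (\ref{CE}). So $M$ commutes with $P$ on $H$. It follows that $P'Tx\equiv2MP'T'v$ modulo $E_0(v)$, and (\ref{Su}) gives
\[
g(SP'Tx)=4\langle MP'T'v,S'v\rangle_g .
\]
The same calculation applies with $S$ and $T$ interchanged. Since $MP'$ is symmetric on $H$, the right side of (\ref{comm}) is zero.

So $J=0$ by Proposition~\ref{rigid}, and Lemma~\ref{basic} completes the proof.\qed

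\section{Contractive projections of rank one}

\begin{lemma}\label{bare}
Let $e$ be a bare $P$-tripotent. Then $A(e)$ is associative. For each projection $p\in A(e)$, the map $m_p=1-PP_0(p)$ is an $M$-projection of $X$ with kernel $X_0(p)$, and $p\mapsto m_p$ is completely additive.
\end{lemma}
\pf Let $f$ be a $P$-tripotent orthogonal to $p$. We claim that
\begin{equation}\label{iso}
P_1(p)P_1(f)X=0 .
\end{equation}
Otherwise, by Lemma~\ref{faces}(e) and after changing the sign of $f$ if necessary, $A(p+f)$ contains an element $\eta\ne0$ in the Peirce $1$-space of $p$. Let $s=\operatorname{sgn}\eta$. It is a weak* limit of odd polynomials in $\eta$, so it lies in the same Peirce space. Then $s^2=p'+f'$ with nonzero projections $p'\le p$ and $f'\le f$, and $f'$ is a partner of $p'$. This proves (\ref{iso}). Taking $f=e-p$ shows that $p$ is central in $A(e)$, so $A(e)$ is associative.

Suppose that $h_1\in X_*$ and $h_1P_0(p)=0$. Then
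\[
h_1-h_1P_0(f)=h_1P_1(p)P_1(f).
\]
This functional lies in $X_*$ by Lemma~\ref{faces}(b), and it vanishes on $X$ by (\ref{iso}). So $h_1=h_1P_0(f)$.

Given $h\in X_*$, apply this with $h_0=hP_0(p)$, $h_1=h-h_0$ and $f=v(h_0)$. We get $\|h\|=\|h_1\|+\|h_0\|$, so $m_p$ is an $M$-projection. Taking for $f$ a projection $p'\in A(e)$ orthogonal to $p$ shows that $m_pm_{p'}=0$. Complete additivity follows, since $X_0(\sum p_i)=\bigcap X_0(p_i)$.\qed

\medskip
Let $A=C(\Omega,\R)$ be an associative $JBW$-algebra. A {\it Hilbert $A$-module} is a real Banach $A$-module with a positive symmetric $A$-bilinear form $b$, with values in $A$, such that $\|x\|^2=\|b(x,x)\|$. With the product
\[
\tfrac12\big(b(x,y)z+b(z,y)x\big)
\]
it is a closed subtriple of an $\ell^\infty$-sum of real Hilbert spaces. So it is a real $JB^*$-triple.

\begin{proposition}\label{one}
If $e$ is a nonzero bare $P$-tripotent, then the nonzero $M$-summand $m_eX$ is a Hilbert $A(e)$-module, on which each projection $p$ acts as $m_p$.
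\end{proposition}
\pf By Lemma~\ref{M} we may replace $P$ by $m_eP$. So assume that $PE_0(e)=0$. Put
\[
A=A(e)=C(\Omega,\R),\qquad u=Pe,\qquad \ell=P_+(e)|_X .
\]
By Lemma~\ref{bare}, $X$ is an $A$-module with $px=m_px$. From the definition of $m_p$ we see that $pu=Pp$ and that $\ell:X\to A$ is a module map. Also $\ell(u)=e$ and $[u,u,u]=u$.

For $h\in X_*$, the formula $\nu_h(p)=\|hm_p\|$ defines a positive normal functional on $A$. If $a\in A$ is positive, then $h_a(x)=h(ax)$ satisfies $\nu_{h_a}=a\nu_h$ and $v(h_a)\le v(h)$. Call $h\neq0$ an {\it eigenfunctional} of $x$ if $x\in\lambda v(h)+E_0(v(h))$ for some $\lambda\ge0$. Every nonzero $h_a$ is then an eigenfunctional with the same $\lambda$.

{\it Step 1. There is $d>0$ with the following property. If $x\in X$, $\|x-u\|\le d$, and $h,h'\in X_*$ are eigenfunctionals of $x$ with orthogonal supports, then $\nu_h$ and $\nu_{h'}$ are mutually singular.}

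We write $o(1)$ for quantities that tend to $0$ uniformly as $d\to0$. Let $\|h\|=1$. We have $hP_0(e)=0$ and
\[
e\bx e=\tfrac34+\tfrac14\big(P_2(e)-P_1(e)+P_0(e)\big)-P_0(e).
\]
So $\langle e,e\rangle_h\ge\frac12$. Since $u-e\in E_0(e)$, also $\langle u,u\rangle_h\ge\frac12$. It follows that $\lambda^2=\langle x,x\rangle_h\ge\frac12-o(1)$. On the other hand,
\[
\lambda^3-\lambda=h([x,x,x]-x)=o(1).
\]
So $\lambda=1+o(1)$, and $h(e)=h(u)=1+o(1)$. Applying (C) to functionals on an ultrapower of $E$, we deduce that $\|h-hP_+(e)\|=o(1)$.

For a projection $p\in A$, the preceding estimate applied to $h_p$ gives
\[
h(p)=h_p(u)=(1+o(1))\,\nu_h(p).
\]
Therefore $\|h-\nu_h\circ\ell\|=o(1)$ in $X_*$.

If $\nu_h$ and $\nu_{h'}$ are not mutually singular, we can replace $h,h'$ by suitable $h_a,h'_{a'}$ and assume that $\nu_h=\nu_{h'}$ is a state. Then $\|h-h'\|=o(1)$. But orthogonality gives $\|h-h'\|=2$, a contradiction for small $d$.

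{\it Step 2.} Let $\|x-u\|<d/3$ and $0<\varepsilon<d/3$, and let $p\in A$ be a nonzero projection. By the Bishop--Phelps theorem there is a nonzero $x'\in pX$ with $\|x'-px\|<\varepsilon$ such that $x'/\|x'\|$ norms some $h\in X_*$. Put $\lambda=\|x'\|$ and $v=v(h)$, and let $p'\le p$ be the support of $\nu_h$. By Lemma~\ref{M},
\[
p'x'=\lambda Pv+z,\qquad z\in Y:=X_0(v)\cap p'X .
\]
We claim that $Y=0$.

The space $Y$ is the range of the normal contractive projection $m_{p'}PP_0(v)$. If $Y\ne0$, the Bishop--Phelps theorem gives a nonzero $z'\in Y$ with $\|z'-z\|<\varepsilon$ such that $z'/\|z'\|$ norms some $h'\in X_*$. Then $v(h')\perp v$ and $h'=h'm_{p'}$. By Lemmas~\ref{faces}(d),(e) and~\ref{M}, both $h$ and $h'$ are eigenfunctionals of
\[
(x-p'x)+\lambda Pv+z'.
\]
This element is within $d$ of $u$, and $\nu_{h'}\ll\nu_h$. That contradicts Step~1. So $Y=0$, and $\|p'x-\lambda Pv\|<\varepsilon$.

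{\it Step 3.} By exhaustion we obtain orthogonal projections $p_i$ with sum $e$, and corresponding $v_i$ and $\lambda_i$ as in Step~2. The $v_i$ are orthogonal by Lemma~\ref{M}. Put
\[
a=\sum\lambda_iv_i,\qquad \tilde x=Pa,\qquad \Lambda=\sum\lambda_ip_i\in A .
\]
Then $\|x-\tilde x\|\le\varepsilon$. By Lemma~\ref{faces}(d),(e), the element $n=\tilde x-a$ lies in every $E_0(v_i)$. So $Pn^{[3]}$ lies in every $X_0(v_i)$. By Step~2 and Lemma~\ref{M}, $X_0(v_i)=\ker m_{p_i}$. Hence $Pn^{[3]}=0$, and
\[
[\tilde x,\tilde x,\tilde x]=Pa^{[3]}=\Lambda^2\tilde x .
\]
Moreover $\|p\tilde x\|=\|p\Lambda\|$ for each projection $p\in A$.

For $\omega\in\Omega$ define the seminorm $\|x\|_\omega=\inf\{\|px\|:p(\omega)=1\}$, the infimum being over projections. Let $x_\omega$ be the class of $x$ in the associated normed space $X_\omega$. Then $\|x\|=\sup_\omega\|x\|_\omega$ and $\|\tilde x\|_\omega=\Lambda(\omega)$. Letting $\varepsilon\to0$, we conclude that
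\begin{equation}\label{cube}
[x,x,x]_\omega=\|x\|_\omega^2\,x_\omega\qquad(\|x-u\|<d/3).
\end{equation}

{\it Step 4.} Let $y\in\ker\ell$. Applying $\ell$ to (\ref{cube}) shows that, for $\|ty\|<d/3$,
\[
\|u+ty\|_\omega^2=\ell\big([u+ty,u+ty,u+ty]\big)(\omega).
\]
This is a polynomial in $t$ of degree at most three. It has no cubic term. This is clear if $y_\omega=0$; otherwise a cubic term would make the right side of (\ref{cube}) have degree four. It has no linear term, because $\|u+ty\|_\omega\ge1$.

Let $\beta(y)\in A$ be the coefficient of $t^2$, and define the continuous quadratic map
\[
b(x)=\ell(x)^2+\beta\big(x-\ell(x)u\big).
\]
For $x$ near $u$ we have $b(x)(\omega)=\|x\|_\omega^2$. Polynomial identities that hold near $u$ hold everywhere. So $[x,x,x]=b(x)x$ for all $x$, and $b(x)(\omega)$ depends only on $x_\omega$.

Now apply $\|[px,px,px]\|=\|px\|^3$ and let $p$ decrease through the projections with $p(\omega)=1$. This gives $|b(x)(\omega)|=\|x\|_\omega^2$ for all $x$. Thus $b(\cdot)(\omega)$ is a quadratic form on $X_\omega$ which vanishes only at $0$ and is positive at $u_\omega$. It is therefore positive definite, and polarizing $b$ gives the required form.\qed

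\section{Contractive projections on real $JB^*$-triples}

\begin{theorem}\label{main}
Let $P$ be a normal contractive projection on a real $JBW^*$-triple $E$. Then
\[
P(E)=X_1\oplus_\infty X_2,
\]
where $X_1$ is an $\ell^\infty$-sum of Hilbert modules over associative $JBW$-algebras, and $X_2$ is a real $JBW^*$-triple in the product $P\{x,y,z\}$. In particular, $P(E)$ is linearly isometric to a real $JBW^*$-triple.
\end{theorem}
\pf Choose a maximal disjoint family of nonzero $M$-summands of $X$ which are Hilbert modules over associative $JBW$-algebras, with projections acting as $M$-projections. Let $X_1$ be their sum, and let $m$ be the $M$-projection onto its complement $X_2$. By maximality and Proposition~\ref{one}, $mP$ is of higher rank. Now apply Proposition~\ref{higher} and Lemma~\ref{M}.\qed

\medskip
We say that a real $JBW^*$-triple $E$ is of {\it type I} (respectively {\it semifinite}) if every $JBW$-algebra $E_+(v)$ is of type I (respectively semifinite). For a complex triple these algebras are the self-adjoint parts of the Peirce $2$-spaces, by which type is detected in \cite{CNR}.

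\begin{theorem}\label{type}
Let $P$ be a normal contractive projection on a real $JBW^*$-triple $E$. If $E$ is of type I (respectively semifinite), then so is every real $JBW^*$-triple isometric to $P(E)$.
\end{theorem}
\pf Give $X=P(E)$ any real $JBW^*$-triple product compatible with its norm. Every nonzero projection in a $JBW$-algebra dominates the support of a normal state. So it suffices to consider the algebras $X_+(t)$, where $t$ is the support in $X$ of some $g\in X_*$.

Consider the unit vectors $h\in X_*$ that are normed by every element of $X$ norming $g$. By (C), applied in $X$, they form the normal state space of $X_+(t)$. By Lemma~\ref{faces}, they also form the normal state space of $A(v(g))$. Hence these two $JBW$-algebras are isomorphic.

By Lemma~\ref{faces}(c), $A(v(g))$ is the range of a normal positive unital projection on $E_+(v(g))$. Its complexification is a normal contractive projection on a $JBW^*$-algebra of type I (respectively a semifinite one). The theorem of \cite{CNR} now applies.\qed

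\medskip
We turn to projections which need not be normal. By Theorem~\ref{main}, the bidual of the range is always isometric to a real $JBW^*$-triple. For the range itself we have the following result.

\begin{theorem}\label{general}
Let $P$ be a contractive projection on a real $JB^*$-triple $E$. Suppose that $P(E)^{**}$ has no $M$-summand isometric to a real Hilbert space of dimension greater than one. Then $P(E)$ is a real $JB^*$-triple in the product $P\{x,y,z\}$.
\end{theorem}
\pf Apply Theorem~\ref{main} to $P^{**}$, so that $X^{**}=X_1\oplus_\infty X_2$. By Lemma~\ref{basic} and the Krein--Milman theorem, it is enough to show that each extreme point $g$ of the unit ball of $X^*$ annihilates the defect in the Jordan identity. For every $M$-projection $m$ of $X^{**}$, we have $gm=g$ or $gm=0$.

Suppose that $gm=g$ for the $M$-projection $m$ onto $X_2$. By Lemma~\ref{M}, (\ref{zero}), and formula (\ref{CE}) for $mP^{**}$,
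\[
m[x,y,z]=[mx,my,mz].
\]
Since $X_2$ is a Jordan triple, $g$ annihilates the defect.

Otherwise $g$ is supported on one of the Hilbert modules in $X_1$. Then $\nu_g$ takes only the values $0$ and $1$ on projections, so its support $p$ is minimal. The $M$-summand $m_pX^{**}$ is a Hilbert space, and by hypothesis it has dimension one. By Lemma~\ref{M} and (\ref{zero}), $g[x,y,z]=g(x)g(y)g(z)$. Again $g$ annihilates the defect.\qed

\medskip
The hypothesis cannot be dropped, even if we allow a different product on the range.

\begin{theorem}
There is a contractive projection on a separable real $C^*$-algebra whose range is not linearly isometric to any real $JB^*$-triple.
\end{theorem}
\pf For $0\le t\le1$ define a contractive projection on $M_2(\R)$ by
\[
\Pi_t\begin{pmatrix}a&b\\ c&d\end{pmatrix}=\begin{pmatrix}a&b\\-tb&ta\end{pmatrix}.
\]
Its range $H_t$ is a Euclidean plane. Let $\Pi_t$ be the identity for $t\notin[0,1]$.

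Let $B$ be the real $C^*$-algebra of continuous functions $F:[-1,2]\to M_4(\R)$ such that $F(0)$ has zero second row and column, and $F(1)\in M_2(H_1)$. Compress $F(t)$ to its upper right $2\times2$ corner and then apply $\Pi_t$. The conditions at $0$ and $1$ make the result continuous. This defines a contractive projection on $B$ whose range is isometric to
\[
X=\{f\in C([-1,2],M_2(\R)):f(t)\in H_t\text{ for }0\le t\le1\}.
\]

Suppose that $X$ is a real $JB^*$-triple for some product $\{\cdot,\cdot,\cdot\}'$. Since $X$ is a $C[-1,2]$-module with the supremum norm, evaluation at $t$ is given by an $M$-projection $m$ of $X^{**}$ onto a copy of the fibre. Apply Lemma~\ref{M} to the identity of $X^{**}$. The supports $v(h)$ with $hm=h$ span a weak* dense subspace of $mX^{**}$, so the two $M$-summands are orthogonal subtriples. Thus each fibre carries a real $JB^*$-triple product for which evaluation is a homomorphism.

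For $t\notin[0,1]$ this is the usual product of $M_2(\R)$. Indeed, the identity of $M_2(\R)$ is a projection of higher rank, and $(x,y)\mapsto\{x,b,y\}-\{x,b,y\}'$ is admissible by (\ref{zero}). So Proposition~\ref{rigid} applies. This uniqueness is also a case of \cite{FMP}.

Put $\tau(t)=\min(\max(t,0),1)$, and define $u,y\in X$ by
\[
u(t)=e_{11}+\tau(t)e_{22},\qquad y(t)=e_{12}-\tau(t)e_{21}.
\]
Let $\lambda(t)$ be the $(1,1)$ entry of $\{y,y,u\}'(t)$. This is a continuous function, equal to $\frac12$ for $t<0$ and to $1$ for $t>1$.

For $0\le t\le1$, the vectors $u(t),y(t)$ form an orthonormal basis of $H_t$. Being an extreme point, $y(t)$ is a tripotent with zero Peirce $0$-space. The line $\R u(t)$ is the kernel of the functional normed by $y(t)$, so it lies in the Peirce $1$-space or the Peirce $2$-space of $y(t)$. Hence $\lambda(t)\in\{\frac12,1\}$ for every $t$, which contradicts continuity.\qed

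\begin{thebibliography}{99}
\bibitem{A} K. Alvermann, Real normed Jordan algebras with involution, Arch. Math. 47 (1986), 135--150.
\bibitem{BF} T. Barton and Y. Friedman, Grothendieck's inequality for $JB^*$-triples and applications, J. London Math. Soc. 36 (1987), 513--523.
\bibitem{BD} F. F. Bonsall and J. Duncan, {\it Numerical Ranges}, vols. I and II, Cambridge University Press, 1971 and 1973.
\bibitem{CNR} C.-H. Chu, M. Neal and B. Russo, Normal contractive projections preserve type, J. Operator Theory 51 (2004), 281--301.
\bibitem{DR} T. Dang and B. Russo, Real Banach Jordan triples, Proc. Amer. Math. Soc. 122 (1994), 135--145.
\bibitem{ES} E. G. Effros and E. St\o rmer, Positive projections and Jordan structure in operator algebras, Math. Scand. 45 (1979), 127--138.
\bibitem{FMP} F. J. Fern\'andez-Polo, J. Mart\'{\i}nez and A. M. Peralta, Surjective isometries between real $JB^*$-triples, Math. Proc. Cambridge Philos. Soc. 137 (2004), 709--723.
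\bibitem{FR1} Y. Friedman and B. Russo, Structure of the predual of a $JBW^*$-triple, J. Reine Angew. Math. 356 (1985), 67--89.
\bibitem{FR2} Y. Friedman and B. Russo, Solution of the contractive projection problem, J. Funct. Anal. 60 (1985), 56--79.
\bibitem{FR3} Y. Friedman and B. Russo, The Gelfand--Naimark theorem for $JB^*$-triples, Duke Math. J. 53 (1986), 139--148.
\bibitem{HS} H. Hanche-Olsen and E. St\o rmer, {\it Jordan Operator Algebras}, Pitman, 1984.
\bibitem{HWW} P. Harmand, D. Werner and W. Werner, {\it $M$-Ideals in Banach Spaces and Banach Algebras}, Lecture Notes in Math. 1547, Springer, 1993.
\bibitem{IKR} J. M. Isidro, W. Kaup and A. Rodr\'{\i}guez Palacios, On real forms of $JB^*$-triples, Manuscripta Math. 86 (1995), 311--335.
\bibitem{K1} W. Kaup, A Riemann mapping theorem for bounded symmetric domains in complex Banach spaces, Math. Z. 183 (1983), 503--529.
\bibitem{K2} W. Kaup, Contractive projections on Jordan $C^*$-algebras and generalizations, Math. Scand. 54 (1984), 95--100.
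\bibitem{L} O. Loos, {\it Jordan Pairs}, Lecture Notes in Math. 460, Springer, 1975.
\bibitem{MP} J. Mart\'{\i}nez and A. M. Peralta, Separate weak*-continuity of the triple product in dual real $JB^*$-triples, Math. Z. 234 (2000), 635--646.
\bibitem{MMPS} M. S. Moslehian, G. A. Mu\~noz-Fern\'andez, A. M. Peralta and J. B. Seoane-Sep\'ulveda, Similarities and differences between real and complex Banach spaces: an overview and recent developments, RACSAM 116 (2022), paper 88.
\bibitem{P} A. M. Peralta, On the axiomatic definition of real $JB^*$-triples, Math. Nachr. 256 (2003), 100--107.
\bibitem{PS} A. M. Peralta and L. L. Stach\'o, Atomic decomposition of real $JBW^*$-triples, Quart. J. Math. 52 (2001), 79--87.
\bibitem{RY} A. G. Robertson and M. A. Youngson, Positive projections with contractive complement on Jordan algebras, J. London Math. Soc. 25 (1982), 365--374.
\bibitem{S1} L. L. Stach\'o, A projection principle concerning biholomorphic automorphisms, Acta Sci. Math. (Szeged) 44 (1982), 99--124.
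\bibitem{S2} L. L. Stach\'o, A counterexample concerning contractive projections of real $JB^*$-triples, Publ. Math. Debrecen 58 (2001), 223--230.
\end{thebibliography}

\end{document}
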